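\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary count of prenilpotent pairs in $E_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutator relations in Tits' presentation of a Kac--Moody group
are indexed by the prenilpotent pairs of real roots. Using the mass
formula, Allcock proved that in $E_{10}$ the pairs with inner
product~$k$ fall into at least $(\hbox{constant})\cdot k^7$ orbits
under the Weyl group. We give a short elementary proof. We construct
pairs from the solutions of a congruence, and use the Cauchy--Schwarz
inequality to show that only boundedly many of them lie in any one
orbit. We also show that the exponent~$7$ is optimal.
\end{abstract}
\maketitle

\noindent
Tits \cite{Tits} constructed Kac--Moody groups over commutative rings
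by generators and relations, with a family of commutator relations for
each prenilpotent pair of roots. Throughout, roots are real roots,
that is, images of simple roots under the Weyl group~$W$. A pair of
roots is \emph{prenilpotent} if its $W\!$-orbit contains both a pair
of positive roots and a pair of negative roots.

Allcock \cite{Allcock} showed that for the hyperbolic root system
$E_{10}$ these orbits are far too numerous to tabulate. This is a
reason to prefer presentations that use only a few of the pairs, like
the one of Allcock and Carbone \cite{Allcock-Carbone}. Our aim is a
simpler proof of his result.

\begin{theorem}[{Allcock \cite[Theorem~1]{Allcock}}]
\label{thm-main}
There is a constant $C>0$ such that, for every integer $k$, the number
$N(k)$ of $W\!$-orbits of prenilpotent pairs of $E_{10}$ roots with
inner product~$k$ is at least $Ck^7$.
\end{theorem}

Pairs are unordered, as in \cite{Allcock}. Our proof gives
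$C=4\times10^{-13}$; for comparison, the bound obtained there is
$2.1\times10^{-19}(k^2-4)^{7/2}$ for $k\geq3$.

Allcock's proof, the only earlier one we know, works with the
orthogonal complement of a pair. It constructs a genus of possible
complements, counts the ways of gluing them to the span of the pair,
evaluates the Smith--Minkowski--Siegel mass formula (with three cases
at the prime~$2$), and invokes a bound on the finite subgroups of
$\GL_8(\Z)$. None of these steps is needed here. We fix one root
$\alpha$ and sort its partners $\beta$ by their level~$n$ with respect
to the affine subsystem $E_9$. A congruence modulo~$n$ supplies at
least $\frac34n^6$ partners at each odd level $n>0$. In the range
$n<k/2$, all equivalences among the resulting pairs are controlled by
one finite group. Summing over $n$ gives the theorem.

The model for this argument is a classical fact from Gauss' reduction
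theory. A positive binary form $aX^2+bXY+cY^2$ of discriminant $-D$,
with $-a<b\leq a<\sqrt D/2$, is automatically reduced
\cite[\S5.3]{Cohen}. So one can bound class numbers from below by
counting solutions of $b^2\equiv-D$ modulo~$4a$.
Lemma~\ref{lem-separation} is our analogue of that fact. The other
three lemmas are known or standard, and we prove them so that the
whole argument is visible. Pairs of $E_{10}$ roots also appear in
recent work of Wang and Yi \cite{Wang-Yi}, who use theta series on a
different counting problem: expressing a given lattice vector as a sum
of two roots.

\section{Proof}
\label{sec-proof}

\noindent
We use the customary coordinates. The lattice $E_8$ consists of the
vectors in $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum. So it
contains every vector $x\in\Z^8$ whose norm $x^2=x\cdot x$ is even,
and $2E_8\subseteq\Z^8$. Choose simple roots $a_1,\dots,a_8$ for $E_8$
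that include $a=(1,-1,0,\dots,0)$, and let $\theta$ be the highest
root. The $E_{10}$ root lattice is the even lattice
$$
\Lambda=\{(x;m,n):x\in E_8,\ m,n\in\Z\},
\qquad (x;m,n)^2=x^2-2mn,
$$
and its simple roots are
$$
(a_1;0,0),\ \dots,\ (a_8;0,0),\quad(-\theta;1,0),\quad(0;-1,1).
$$
We set
$$
\alpha=(a;0,0)\qquad\hbox{and}\qquad\delta=(0;1,0).
$$
The \emph{level} of $v=(x;m,n)$ is $n=-v\cdot\delta$. It is the
coefficient of the last simple root in~$v$, so a root of nonzero level
is positive or negative according to the sign of its level. The
vectors of level~$0$ form the $E_9$ root lattice $\delta^\perp$. It is
positive semidefinite, and its norm~$0$ vectors are the multiples
of~$\delta$.

The first lemma is a case of the standard description of hyperbolic
root systems \cite{Moody}, \cite[Prop.~5.10]{Kac}, and we give the
usual argument.

\begin{lemma}
\label{lem-roots}
Every $r\in\Lambda$ of norm $2$ is a root.
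\end{lemma}

\begin{proof}
Expand $r$ in simple roots. We claim that coefficients of both signs
cannot occur. Otherwise $r=u-v$, where $u$ and $v$ are positive
combinations of disjoint nonempty sets of simple roots. Every proper
subdiagram of $E_{10}$ is spherical or~$E_9$, so
$$
r^2=u^2+v^2+(-2u\cdot v)
$$
is a sum of three nonnegative even integers. The first two are
positive unless one of $u,v$ is a multiple of~$\delta$. In that case
the other is a multiple of the last simple root, so its norm and
$-2u\cdot v$ are positive. Either way $r^2\geq4$, proving the claim.

After negating $r$ if necessary, its coefficients are nonnegative.
Since $r^2>0$, some simple root $s$ has $r\cdot s>0$. Reflection
in~$s$ lowers the coefficient of~$s$ and preserves the others. Unless
$r=s$, one of those others is positive, so by the claim the image
again has nonnegative coefficients. Now use induction on the sum of
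the coefficients.
\end{proof}

Next is the easy case of the prenilpotency criterion in
\cite[Lemma~6]{Allcock-Carbone}.

\begin{lemma}
\label{lem-prenilpotent}
If $\beta$ is a root of level $n>0$ and $k=\alpha\cdot\beta>0$, then
$\{\alpha,\beta\}$ is prenilpotent.
\end{lemma}

\begin{proof}
Both roots are positive. Reflection in $\beta$ carries them to
$\alpha-k\beta$ and $-\beta$, whose levels $-kn$ and $-n$ are
negative.
\end{proof}

Now we come to the main point. Let $G$ be the finite group of
isometries of $E_8$ that fix~$a$. Its order, which matters only for
the value of~$C$, is $|W(E_8)|/240=2903040$.

\begin{lemma}
\label{lem-separation}
Let $\beta=(x;m,n)$ and $\beta'=(x';m',n')$ be roots having inner
product $k\geq3$ with~$\alpha$, and with $0<n,n'<k/2$. Suppose
$w\in W$ fixes $\alpha$ and sends $\beta$ to~$\beta'$. Then $n'=n$,
and $x'\equiv gx$ modulo $nE_8$ for some $g\in G$.
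\end{lemma}

\begin{proof}
We show first that $w$ fixes $\delta$. The vector
$\epsilon=w^{-1}\delta$ satisfies
$$
\epsilon^2=0,\qquad\epsilon\cdot\alpha=0,\qquad\epsilon\cdot\beta=-n'.
$$
Let $q$ be its level. Then $u=q\beta-n\epsilon$ has level~$0$, and
$$
u\cdot\alpha=qk,\qquad u^2=2q^2+2qnn'.
$$
Since $u$ and $\alpha$ lie in the semidefinite lattice $\delta^\perp$,
the Cauchy--Schwarz inequality gives $(u\cdot\alpha)^2\leq2u^2$. Using
$q\leq q^2$ and $2n,2n'\leq k-1$, we get
$$
q^2k^2\leq4q^2+4qnn'\leq q^2\bigl(4+(k-1)^2\bigr).
$$
But $k^2>4+(k-1)^2$ for $k\geq3$, so $q=0$. Thus $\epsilon$ is a
primitive norm~$0$ vector in $\delta^\perp$, so $\epsilon=\pm\delta$.
As $\epsilon\cdot\beta=-n'$ and $\delta\cdot\beta=-n$ are both
negative, we have $\epsilon=\delta$ and $n'=n$.

It follows that $w$ acts on $\delta^\perp/\Z\delta=E_8$, by an element
$g$ of~$G$. Applying $w$ to the congruence $\beta\equiv(x;m,0)$ modulo
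$n\Lambda$, and taking $E_8$ components, gives $x'\equiv gx$
modulo~$nE_8$.
\end{proof}

To construct roots we need to know that a sum of six squares takes
every value modulo~$n$ fairly often. This is the usual Gauss sum
estimate for the singular series in Waring's problem.

\begin{lemma}
\label{lem-congruence}
For odd $n>0$ and any integer $c$, the congruence
$y_1^2+\dots+y_6^2\equiv c$ has at least $\frac34n^5$ solutions in
$(\Z/n)^6$.
\end{lemma}

\begin{proof}
Write $e(t)=\exp(2\pi it/n)$ and $S(j)=\sum_s e(js^2)$, where the
variables $j$, $s$ and (below) $h$ run over $\Z/n$. By orthogonality
of characters, the number of solutions is
\begin{equation}
\label{eq-count}
\frac1n\sum_j e(-jc)\,S(j)^6.
\end{equation}
Expanding $|S(j)|^2=\sum_{h,s}e\bigl(j(s+h)^2-js^2\bigr)$ gives
\begin{equation}
\label{eq-Gauss}
|S(j)|^2=\sum_h e(jh^2)\sum_s e(2jhs)\leq n\gcd(2j,n).
\end{equation}
Since $n$ is odd, the right side is $n^2/d$, where $d$ is the additive
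order of~$j$. There are at most $d$ elements of order~$d$, so their
total contribution to \eqref{eq-count} has absolute value at most
$n^5/d^2$. The term $j=0$ contributes exactly~$n^5$. The lemma follows
because $d$ is odd and
$$
\sum_{d=3,5,\dots}\frac1{d^2}
<\frac12\sum_{d=3,5,\dots}\Bigl(\frac1{d-1}-\frac1{d+1}\Bigr)
=\frac14.
$$
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
The inequality is trivial for $k\leq0$, so fix $k\geq1$. For each odd
$n>0$ and each solution in $(\Z/n)^6$ of $y^2\equiv2-k^2$, choose one
representative $y\in\Z^6$. By adding $n$ to a coordinate if necessary,
we arrange that $k^2+y^2$ is even. Then $x=(k,0,y)$ lies in $E_8$, and
$2n$ divides $x^2-2$. So
$$
\beta=\Bigl(x;\,\frac{x^2-2}{2n},\,n\Bigr)
$$
is a norm~$2$ vector of $\Lambda$, and $\alpha\cdot\beta=k$. By
lemmas \ref{lem-roots} and~\ref{lem-prenilpotent}, $\{\alpha,\beta\}$
is a prenilpotent pair of roots. Taking $n=1$ shows $N(k)\geq1$, which
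settles the cases $k=1,2$.

Now take $k\geq3$, and keep only the $\beta$'s with $n<k/2$. By
lemma~\ref{lem-congruence} we have at least $\frac34n^6$ of them at
each odd level~$n$ in this range. For fixed~$n$ their vectors $x$ are
distinct modulo $nE_8$, because $x-x'\in nE_8$ implies
$2(y-y')\in n\Z^6$, and hence $y\equiv y'$ modulo~$n$. By
lemma~\ref{lem-separation}, a $W\!$-orbit of ordered pairs therefore
contains at most $|G|$ of our pairs $(\alpha,\beta)$. Forgetting the
ordering costs at most a factor of~$2$, so
$$
N(k)\geq\frac{3}{8|G|}\bigl(1^6+3^6+\dots+(2t-1)^6\bigr),
$$
where $t\geq1$ is the number of odd positive integers less than $k/2$.
These integers have mean~$t$, so by convexity the sum is at
least~$t^7$. Finally, $k/2\leq2t+1\leq3t$, and hence
$$
N(k)\geq\frac{3}{8|G|}\Bigl(\frac k6\Bigr)^7>4\times10^{-13}\,k^7.
$$
\end{proof}

\section{Sharpness of the exponent}
\label{sec-sharpness}

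\noindent
The proof of theorem~\ref{thm-main} is complete. We add a matching
upper bound, which shows that restricting to our special pairs lost
only a constant factor.

\begin{theorem}
\label{thm-upper}
There is a constant $C'$ such that $N(k)\leq C'k^7$ for all $k\geq3$.
\end{theorem}

We quote two standard facts. First, for each $z\in E_8$ the affine
Weyl group $W(E_9)\subseteq W$ contains the translation
$$
T_z:(x;m,n)\mapsto\bigl(x+nz;\ m+x\cdot z+\tfrac12nz^2,\ n\bigr);
$$
see \cite[\S6.5]{Kac}. Second, the lattice $E_7=a^\perp\cap E_8$ has
covering radius $\sqrt{3/2}$; see \cite[ch.~4, \S8.2]{SPLAG}.

\begin{proof}
The diagram is connected and simply laced, so $W$ is transitive on
roots. Thus each orbit counted by $N(k)$ contains a pair
$\{\alpha,\beta\}$. Choose $\beta=(x;m,n)$ with $|n|$ minimal, and
write $x=\frac k2a+v$ with $v\perp a$. The equation $\beta^2=2$ reads
\begin{equation}
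\label{eq-norm}
2mn=\tfrac12(k^2-4)+v^2,
\end{equation}
so $mn>0$. For $z\in E_7$, the translation $T_z$ fixes $\alpha$,
preserves~$n$, and adds $nz$ to~$v$. So we may assume
$v^2\leq\frac32n^2$. Reflection in $(0;-1,1)$ fixes $\alpha$ and
exchanges $m$ with~$n$, so $|m|\geq|n|$ by minimality. Now
\eqref{eq-norm} gives $2n^2\leq\frac12(k^2-4)+\frac32n^2$, and hence
$0<|n|<k$.

Since $n$ and $v$ determine $\beta$, it is enough to show that each
$n$ allows only $O(|n|^6)$ vectors~$v$, with an absolute implied
constant. We have $2v=(b,b,y)$ with $b\in\Z$ and $y\in\Z^6$, and all
coordinates are at most $\sqrt6\,|n|$ in absolute value. So there are
$O(|n|)$ choices for~$b$, and $O(1)$ choices for $y$ in each class
modulo~$n$. By \eqref{eq-norm}, that class satisfies
$y^2\equiv8-2k^2-2b^2$. Formulas \eqref{eq-count} and \eqref{eq-Gauss}
hold for the modulus $|n|$ whatever its parity, and the right side of
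\eqref{eq-Gauss} is always at most $2n^2/d$. So the number of such
classes is at most $8|n|^5\sum_{d\geq1}d^{-2}=O(|n|^5)$, as required.
\end{proof}

\end{document}
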